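# Purely absolutely continuous spectrum and exact conductance scaling of the hierarchical model for stretched polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat exactly, for all $m,n\ge2$, the one-channel transport through the $(m,n)$ hierarchical polymer network studied numerically by Zhu, Xiong and Chen. The square of the Green function of the equivalent chain is shown to be a linear combination of the Green functions of its finite stages. From this identity we prove that the chain has purely absolutely continuous spectrum, with bounded extended states, and that the spectrum is locally homogeneous in Carleson's sense. At every temperature $T>0$ and every Fermi level, the conductance of stage $N$ is asymptotic to $(e^2/h)\,\Gamma\,m^{-N}$ with an explicit $\Gamma>0$. This decay is a contact effect. As $T\to0$, $\Gamma$ is either activated or lies between multiples of $T^{1/2}$ and $T^{-1/2}$. The identity also excludes singular continuous spectrum for the bounded hierarchical potentials of Kunz, Livi and Sütő.

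## I. INTRODUCTION

A stretched conducting polymer consists of long chains which merge and separate on many length scales. Samukhin *et al.* [1] described it by a hierarchical network, in which $n$ bonds are joined in series, $m$ such threads are joined in parallel, and the construction is repeated $N$ times. The network has no translational symmetry, and it is not obvious whether its conducting states are localized, critical or extended.

Zhu, Xiong and Chen [2] reduced the network with one-channel leads to an aperiodic chain and computed its transmission for $N\le5$. They found a Cantor-like spectrum and a thermally averaged conductance that decreases with $N$, which they interpreted as insulating behavior. For selected Fermi levels they fitted the law $\ln g\propto T^{-1/2}$. Chakraborti *et al.* [3] later treated $m=n=2$ by renormalization, and obtained extended states and the transmission at special energies.

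The closest rigorous work known to us is that of Kunz, Livi and Sütő [4], on the related potential $V(2^k(2l+1))=\lambda(1-R^k)/(1-R)$. They proved that the spectrum is a Cantor set, with gaps opening at the Dirichlet eigenvalues, and that it is singular continuous for $R\ge1$. The polymer corresponds to $R=1/m<1$ with an energy-dependent $\lambda$. For $R<1$ they excluded eigenvalues in part of the spectrum, which leaves the type of the continuous spectrum undecided. The standard results on absolute continuity and homogeneity for limit-periodic operators [5,6] require very fast periodic approximation. Here the error is only a power of the period.

In this paper we determine the spectral type completely, for the semi-infinite chain (Theorem 1) and for every doubly infinite chain seen from inside the network (Theorem 2). We then obtain the exact large-size conductance (Theorem 3) and its low-temperature behavior (Theorem 4). The same method settles the type of the continuous spectrum in Ref. [4] for all $0<R<1$ and all $\lambda$ (Theorem 5).

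Section II sets up the transfer matrices and derives the main identity. Section III contains the theorems and their proofs. In Section IV we compare the results with the earlier interpretation of the model.

## II. BASIC FORMALISM

*The chain.* Let $L=n^N$, and let $\alpha(j)$ be the exponent of the largest power of $n$ dividing $j$. For $0<j<L$, column $j$ of the network has $m^{N-\alpha(j)}$ sites, each with $m^{\alpha(j)}$ neighbors in either adjacent column. All hoppings are 1 and all site energies are 0. The wave functions with a common amplitude $\phi_j$ on each column form an invariant subspace, and this subspace contains the leads. On it the Schrödinger equation is

$$\phi_{j+1}+\phi_{j-1}=q_{\alpha(j)}\phi_j,\qquad q_k=Em^{-k}.\tag{1}$$

With $\psi_j=m^{-\alpha(j)/2}\phi_j$ this becomes the chain of Ref. [2], which has zero diagonal and hoppings $m^{[\alpha(j)+\alpha(j+1)]/2}$.

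Let $H$ be this Hamiltonian on $j\ge1$, let $\Sigma$ be its spectrum, and let $H_N$ be its restriction to $1\le j\le L-1$. Infinitely many hoppings are at most $\sqrt m$. By Carleman's criterion $H$ is therefore essentially self-adjoint on finitely supported vectors, and the resolvents of $H_N$ converge strongly to that of $H$. We write

$$G_N(E)=\langle1|(H_N-E)^{-1}|1\rangle=\int\frac{d\mu_N(t)}{t-E},\qquad G(E)=\lim_{N\to\infty}G_N(E)=\int\frac{d\mu(t)}{t-E}.\tag{2}$$

These probability measures are even, and $\mu$ has support $\Sigma$.

*Herglotz functions.* A Herglotz function $\Phi$ is an analytic map of the upper half plane into itself. Its measure is the weak limit of $\pi^{-1}\mathrm{Im}\,\Phi(E+ir)\,dE$ as $r\to0^+$. We use the following standard facts [7].

- The function $-1/\Phi$ is also Herglotz, and $\Phi$ has finite nonzero boundary values almost everywhere (a.e.).
- On bounded sets $|\Phi(E)|\le C/\mathrm{Im}\,E$.
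- The measure of $(E-r,E+r)$ is at most $2r\,\mathrm{Im}\,\Phi(E+ir)$.
- If Herglotz functions converge pointwise, their measures converge on continuous test functions of compact support.

We also need Kolmogorov's inequality,

$$\int\frac{|\Phi(E+ir)|^{3/4}}{1+E^2}\,dE\le\frac{\pi\,|\Phi(i+ir)|^{3/4}}{\cos(3\pi/8)},\qquad r\ge0.\tag{3}$$

It holds because $\mathrm{Re}\,(-i\Phi)^{3/4}$ is a positive harmonic function which is at least $\cos(3\pi/8)|\Phi|^{3/4}$. Below, $c$ and $C$ denote positive constants, and $|X|$ is the Lebesgue measure of a set $X$.

*Transfer matrices.* Put $p_j^{(k)}=\phi_{j+1}-q_k\phi_j/2$ and $\bar p_j^{(k)}=q_k\phi_j/2-\phi_{j-1}$. By Eq. (1) these agree when $\alpha(j)=k$. Let $M_N$ map $(\phi_0,p_0^{(N)})$ to $(\phi_L,\bar p_L^{(N)})$. Stage $N+1$ consists of $n$ blocks of stage $N$, joined at sites with $\alpha=N$. Hence

$$M_{N+1}=S_NM_N^{\,n}S_N,\qquad S_N=\begin{pmatrix}1&0\\-b_N&1\end{pmatrix},\qquad b_N=\frac{q_N-q_{N+1}}2.\tag{4}$$

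By induction $M_N=\begin{pmatrix}x_N&y_N\\z_N&x_N\end{pmatrix}$ with $x_N^2-y_Nz_N=1$, starting from $x_0=q_0/2$ and $y_0=1$. Writing $x_N=\cos\vartheta_N$, we have

$$y_{N+1}=y_N\frac{\sin n\vartheta_N}{\sin\vartheta_N},\qquad x_{N+1}=\cos n\vartheta_N-b_Ny_{N+1}.\tag{5}$$

For $n=2$ this is a form of the trace map for hierarchical potentials [4]. Define $F_N=-z_N/y_N=(1-x_N^2)/y_N^2$. The lower left entry of Eq. (4) gives

$$F_{N+1}=F_N+\frac{2b_N\cos n\vartheta_N}{y_{N+1}}-b_N^2=F_N+2b_N\frac{x_{N+1}}{y_{N+1}}+b_N^2.\tag{6}$$

The zeros of $y_N$ are the eigenvalues of $H_N$. By Eq. (5) they remain zeros at all later stages.

For $N\ge1$ take the solution with $\phi_0=1$ and $\phi_L=0$. It has $p_0^{(N)}=-x_N/y_N$ and $\phi_{L-1}=1/y_N$, and in the interior $\psi=-(H_N-E)^{-1}|1\rangle$. Thus $x_N/y_N=q_N/2+G_N$. Mirror symmetry then gives

$$A_N^\pm\equiv\frac{x_N\pm1}{y_N}=\frac{q_N}2+\frac12\langle v_\pm|(H_N-E)^{-1}|v_\pm\rangle,\qquad|v_\pm\rangle=|1\rangle\mp|L-1\rangle.\tag{7}$$

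So $A_N^\pm$ are Herglotz functions, increasing between their real poles, and $F_N=-A_N^+A_N^-$. For nonreal $E$ the vectors $(H_N-E)^{-1}|1\rangle$ converge in norm, so their last component $-1/y_N$ tends to zero. Therefore $A_N^\pm\to G$ and $F_N\to-G^2$.

*The main identity.* Insert $x_{N+1}/y_{N+1}=q_{N+1}/2+G_{N+1}$ in Eq. (6). Since $b_Nq_{N+1}+b_N^2=(q_N^2-q_{N+1}^2)/4$, the recursion telescopes:

$$F_N=1-\frac{q_N^2}4+\sum_{k=1}^N(q_{k-1}-q_k)\,G_k.\tag{8}$$

Let $\kappa_N=(m-1)\sum_{k=1}^Nm^{-k}\mu_k$, and let $\kappa$ be its limit. This is an even, pure point probability measure with second moment at most $m$. Put $K_N(E)=\int d\kappa_N/(t-E)$ and $K(E)=\int d\kappa/(t-E)$. Letting $N\to\infty$ in Eq. (8), we obtain

$$G(E)^2=-1-(m-1)E\sum_{k=1}^\infty m^{-k}G_k(E)=-1-EK(E).\tag{9}$$

Ref. [4] proposes an explicit formula for the Green function of its model. We have not compared that formula with Eq. (9), and we do not use it.

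Now use $E^2/(t-E)=t^2/(t-E)-t-E$. Equations (9) and (8) show that the following two functions are Herglotz:

$$W(E)\equiv-EG(E)^2=\int\frac{t^2\,d\kappa(t)}{t-E},\tag{10}$$

$$W_N(E)\equiv E\left[F_N-m^{-2N}\left(1-\frac{E^2}4\right)\right]=(m^{-N}-m^{-2N})E+\int\frac{t^2\,d\kappa_N(t)}{t-E}.\tag{11}$$

Clearly $W_N\to W$.

*Bands.* The polynomial $2x_N$ is the discriminant of the periodic chain in which $\alpha$ is replaced by $\min(\alpha,N)$. By Floquet theory [7], the set $\sigma_N=x_N^{-1}([-1,1])$ consists of $L$ real bands. On each band $x_N$ runs monotonically between $-1$ and $1$, and all critical values of $x_N$ are real and lie outside $(-1,1)$. We need three further properties. By symmetry we take $E>0$, and we fix an arbitrary cutoff $E_{\max}$.

(B1) *For large $N$, no two bands touch in $(0,E_{\max})$.*

Equation (8) can be written as

$$F_N=m^{-N}-\frac{m^{-2N}E^2}4+\int\frac{t^2\,d\kappa_N(t)}{t^2-E^2}.$$

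We have $\kappa_N\ge\kappa_2$, and $\kappa_2$ has an atom at some $t\ne0$. So for large $N$, $F_N'>0$ on $(0,E_{\max})$ away from the poles. At the end of a band either $y_N=0$, which gives a simple pole of $F_N$, or $F_N=0$. In both cases $F_N$ changes sign, so a gap begins.

(B2) *For large $N$, both $\sigma_{N+1}\cap(0,E_{\max})$ and $\Sigma\cap(0,E_{\max})$ are contained in $\sigma_N$.*

Outside $\sigma_N$ the numbers $A_N^\pm$ have the same sign. They are negative, since otherwise $F_N'=-(A_N^+A_N^-)'<0$. Hence $x_N/y_N<0$. As $b_N>0$, the two terms of $x_{N+1}$ in Eq. (5) have the same sign, and $|x_{N+1}|>1$. A gap therefore persists at all later stages. It contains no eigenvalue of any later $H_k$, so it has $\mu$-measure zero.

(B3) *The largest length of a band intersected with $(0,E_{\max})$ tends to zero.*

Otherwise some fixed open interval lies inside a band for infinitely many $N$. No $y_k$ vanishes on this interval. So $G_k\to G$ there, $G$ is real and analytic there, and $F_N\to-G^2$ there by Eq. (8). Since $F_N>0$ inside a band, $G$ vanishes on the interval. This is impossible.

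Inside a band one of $A_N^\pm$ is positive and the other is negative. We write them as $\zeta_N\tan(\theta/2)$ and $-\zeta_N\cot(\theta/2)$, with $\zeta_N=\sqrt{F_N}$. The angle $\theta$ increases from $0$ to $\pi$ across the band, and

$$M_N=\pm\begin{pmatrix}\cos\theta&-\zeta_N^{-1}\sin\theta\\ \zeta_N\sin\theta&\cos\theta\end{pmatrix}.\tag{12}$$

*Transmission.* Join each terminal to a uniform lead of hopping 1 by a bond of strength $v$. The geometry of Ref. [2] is $v=1$. The left terminal obeys $E\phi_0=v\phi_{-1}+m^N\phi_1$, and the right terminal obeys the mirror equation. For $|E|<2$ set

$$s=\sqrt{1-E^2/4},\qquad\eta=v^2m^{-N}s,\qquad u=(1-v^2)q_N/2+i\eta.$$

A plane wave with reflection and transmission amplitudes $\mathcal R$ and $\mathcal T$ gives

$$v\,(\phi_0,p_0^{(N)})=(1,u)+\mathcal R\,(1,u^*),\qquad v\,(\phi_L,\bar p_L^{(N)})=\mathcal T\,(1,-u^*).$$

Solving for $\tau_N=|\mathcal T|^2$, we find

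$$\tau_N=\frac{4\eta^2}{|z_N+2ux_N+u^2y_N|^2}=|a_+-a_-|^2,\qquad a_\pm=\frac{\eta}{A_N^\pm+u}.\tag{13}$$

The conductance is $g_N=(e^2/h)\int_{-2}^2\tau_N\,(-\partial f/\partial E)\,dE$, where $f$ is the Fermi function with Fermi level $E_f$ and temperature $T$.

## III. SPECTRUM AND TEMPERATURE DEPENDENCE OF CONDUCTANCE

We begin with the nature of the states. Let $\nu$ be the measure of the Herglotz function $-1/G$.

**Theorem 1.** *The spectrum of $H$ is purely absolutely continuous. For a.e. $E\in\Sigma$ the limit*

$$\zeta(E)=\lim_{N\to\infty}\zeta_N(E)=\Big[1+(m-1)E\sum_{k\ge1}m^{-k}G_k(E)\Big]^{1/2}\tag{14}$$

*exists and is positive. Both $\mu$ and $\nu$ are carried by $\Sigma$, where*

$$d\mu=\frac{\zeta\,dE}{\pi},\qquad d\nu=\frac{dE}{\pi\zeta}.\tag{15}$$

*For a.e. $E\in\Sigma$, every nonzero solution of Eq. (1) satisfies $c\le|\phi_j|^2+|\phi_{j+1}|^2\le C$ for all $j\ge0$.*

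*Proof.* The mechanism is classical: the square root of a Herglotz function has no singular part [8]. Equations (9) and (10) give

$$|G|^{3/2}\le1+|E|^{3/4}|K|^{3/4},\qquad|1/G|^{3/2}=|E|^{3/4}|1/W|^{3/4}.$$

By Eq. (3), $G(E+ir)$ and $1/G(E+ir)$ stay bounded in $L^{3/2}$ on every finite interval as $r\to0$. Hence $\mu$ and $\nu$ are absolutely continuous. Since $|1\rangle$ is cyclic, $H$ has no singular spectrum.

The Herglotz function $K-K_N$ has modulus at most $m^{-N}$ at $E=i$. By Eq. (3), $\sum_N|K-K_N|^{3/4}$ converges a.e. on the real axis. Consequently

$$\sum_N\left|F_N(E)+G(E+i0)^2\right|<\infty\quad\text{a.e.}\tag{16}$$

By (B2), at a.e. $E\in\Sigma$ we have $F_N\ge0$ for large $N$. Also $G(E+i0)\neq0$ a.e. Thus $G(E+i0)=i\zeta$ with $\zeta>0$ a.e. on $\Sigma$, while $G$ is real off $\Sigma$. This proves Eqs. (14) and (15).

Now fix an energy at which Eq. (16) holds and $\zeta>0$. Write $j=\sum_{k=0}^Nd_kn^k$ with $0\le d_k<n$. Crossing the blocks in decreasing order of size, we see that $(\phi_0,p_0^{(N)})$ is mapped to $(\phi_j,p_j^{(0)})$ by

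$$M_0^{d_0}S_0\,M_1^{d_1}S_1\cdots S_{N-1}M_N^{d_N}.$$

For all large $k$, Eq. (12) shows that $M_k$ preserves the norm $(F_k|\phi|^2+|p|^2)^{1/2}$. Applying $S_k$ and passing from the norm of level $k+1$ to that of level $k$ costs a factor $1+O(|b_k|+|F_{k+1}-F_k|)$. These errors are summable by Eq. (16). The levels with small $k$ contribute one of finitely many matrices. So the products are bounded uniformly in $j$. They have determinant one, so their inverses are bounded too. ∎

An observer far from both terminals sees a doubly infinite chain $H^\omega$, in which $\alpha(j)$ is replaced by $\alpha(j+\omega)$. Here $\omega$ is any $n$-adic integer that is not an ordinary integer. To treat all these chains we need to know how thick $\Sigma$ is. By (B1)–(B3) it contains no interval. Nevertheless it fills a fixed fraction of every small interval centered at one of its nonzero points, which is Carleson's homogeneity condition.

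**Theorem 2.** *There is $c>0$, depending only on $n$, with the following property. For $0<E_1<E_2$ there is $\delta_0>0$ such that*

$$|\Sigma\cap(E-\delta,E+\delta)|\ge c\,\delta\tag{17}$$

*whenever $E\in\Sigma$, $E_1\le|E|\le E_2$ and $0<\delta<\delta_0$. Every $H^\omega$ has spectrum $\Sigma$, and this spectrum is purely absolutely continuous.*

*Proof.* Take $E_{\max}=E_2+1$. Choose $N_1$ so large that (B1) and (B2) hold for $N\ge N_1$, and that the bands of these stages which meet $[E_1,E_2]$ are very short compared with $\min(E_1,1)$. We consider the bands of stage $N>N_1$ that lie in a band of stage $N_1$ meeting $[E_1,E_2]$. The bands of stage $N+1$ inside a band $I$ of stage $N$ are called its subbands.

*Step 1: position of the subbands.* The zeros $\theta=l\pi/n$ of $y_{N+1}$ cut $I$ into $n$ pieces. On the piece with index $l=0,\dots,n-1$ put $\chi=n\theta-l\pi\in(0,\pi)$. By Eqs. (4) and (12), the two numbers $A_{N+1}^\pm$ are

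$$\zeta_N\tan(\chi/2)-b_N\qquad\text{and}\qquad-\zeta_N\cot(\chi/2)-b_N.$$

The first is increasing and the second is negative. So each piece contains at most one subband, namely the set where the first is nonnegative.

Let $B_N=\zeta_N\cot(\theta/2)$ be the modulus of the negative member of $A_N^\pm$. On a subband,

$$B_{N+1}=\zeta_N\cot(\chi/2)+b_N.\tag{18}$$

The same equation one stage earlier shows that $B_N>b_{N-1}=mb_N$ on $I$.

If $\chi\ge n\pi/(n+1)$, then $\theta\ge\chi/n\ge\pi-\chi$, and so

$$\zeta_N\tan(\chi/2)=B_N\tan(\theta/2)\tan(\chi/2)\ge B_N>b_N.$$

Thus each piece does contain a subband, and this subband covers a $\theta$-interval of length $\pi/[n(n+1)]$.

On the highest subband $\chi\le\theta$, so Eq. (18) gives $B_{N+1}\ge B_N$. After passing $p$ times to the highest subband, we reach a band $I'$ of stage $N'=N+p$ on which

$$B_{N'}>m^{p+1}b_{N'}.\tag{19}$$

*Step 2: length of the subbands.* Let $E_c$ be the zero of $x_N$ in $I$, and put $\ell=1/|x_N'(E_c)|$. No critical value of $x_N$ lies in the image of the strip $0<\mathrm{Re}\,\theta<\pi$ under the cosine. Hence $E(\theta)$ extends univalently to this strip, with $E'(\pi/2)=\ell$. By Koebe's distortion theorem, $E'(\theta)/\ell$ is bounded below on each compact subinterval of $(0,\pi)$ by a constant depending only on that subinterval. With Step 1, every subband has length at least $c\ell$.

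Conversely $|I|\le6\ell$, by an argument of Last [9]. Let $E_+$ be the upper end of $I$. All zeros of $x_N$ are real, so $x_N'/x_N-1/(E-E_c)$ decreases on $(E_c,E_+]$. At $E_+$ it is at least $-1/(E_+-E_c)$. Integration over this interval gives $\ln[\ell/(E_+-E_c)]\ge-1$, so $E_+-E_c<3\ell$. The lower end is treated in the same way.

Therefore $\ell$ is comparable to $|I|$, and every subband has length at least $c|I|$, with $c$ depending only on $n$.

*Step 3: iteration at a complex energy.* In this step and the next, $E(\theta)$, $E_c$ and $\ell$ refer to the band $I'$. The two functions $A_{N'}^\pm(E(\theta))/A_{N'}^\pm(E_c)$ are positive for real $\theta$ and nonreal elsewhere in the strip. So they omit $(-\infty,0]$. By the Schwarz lemma and Koebe's theorem, there is a small absolute constant $\gamma>0$ such that the point $E_0=E(\pi/2+i\gamma)$ satisfies

$$\left|\frac{F_{N'}(E_0)}{F_{N'}(E_c)}-1\right|\le\frac1{10},\qquad\mathrm{Im}\,E_0\ge\frac{\gamma\ell}2,\qquad|E_0-E_c|\le2\gamma\ell.$$

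Our choice of $N_1$ also gives $|E_0/E_c-1|\le1/10$.

Put $\epsilon_k=|b_k|\,|F_k|^{-1/2}$, evaluated at $E_0$. Since $\zeta_{N'}=B_{N'}$ at $E_c$, Eq. (19) gives $\epsilon_{N'}\le2^{-p}$. Also $|\mathrm{Im}\,\vartheta_{N'}|=\gamma$ at $E_0$.

Suppose $|\mathrm{Im}\,\vartheta_k|\ge\gamma$, which means that $x_k$ is not inside the ellipse with semiaxes $\cosh\gamma$ and $\sinh\gamma$. Then $\cos n\vartheta_k$ is not inside the strictly larger ellipse with $\gamma$ replaced by $2\gamma$. Moreover $|\tan n\vartheta_k|$ and $|\cot n\vartheta_k|$ are at most $\Lambda=\coth2\gamma$. Equations (5) and (6) give

$$\left|\frac{x_{k+1}}{\cos n\vartheta_k}-1\right|\le\Lambda\epsilon_k,\qquad\left|\frac{F_{k+1}}{F_k}-1\right|\le2\Lambda\epsilon_k+\epsilon_k^2.$$

If $\epsilon_k$ is below an absolute threshold, the first inequality gives $|\mathrm{Im}\,\vartheta_{k+1}|\ge\gamma$. The second gives $\epsilon_{k+1}\le\frac34\epsilon_k$, because $|b_{k+1}|\le|b_k|/2$.

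We now fix $p$ as a large absolute constant. The induction then continues for all $k\ge N'$, and the product of all the ratios $F_{k+1}/F_k$ is within $1/10$ of 1. So $W(E_0)=E_0\lim_kF_k(E_0)$ is a positive number times three factors, each within $1/10$ of 1. In particular,

$$\arg W(E_0)<\pi/4.$$

*Step 4: return to the real axis.* The bounded harmonic function $\arg W$ is the Poisson integral of its boundary values. By Eq. (10) these equal $\pi$ a.e. on $(0,\infty)\setminus\Sigma$. The interval $J$ with center $\mathrm{Re}\,E_0$ and half-length $\mathrm{Im}\,E_0$ lies in $(0,\infty)$ and subtends a right angle at $E_0$. Therefore

$$\frac\pi4>\int_{J\setminus\Sigma}\frac{\mathrm{Im}\,E_0\;dt}{|t-E_0|^2}\ge\frac\pi2-\frac{|J\cap\Sigma|}{\mathrm{Im}\,E_0}.$$

By Step 2, $\mathrm{Im}\,E_0$ is comparable to $|I|$. So $\Sigma$ has measure at least $c|I|$ within distance $C|I|$ of $I$.

Let $E\in[E_1,E_2]$ belong to $\sigma_N$ for all $N\ge N_1$. The bands containing $E$ are nested, their lengths tend to zero, and consecutive lengths have ratio at least $c$. Take the first of them with $(C+1)|I|<\delta$. This gives Eq. (17) for all $\delta$ below the shortest band length of stage $N_1+1$. With (B2), it also shows that $\Sigma$ and $\bigcap_{N\ge N_1}\sigma_N$ coincide in $[E_1,E_2]$.

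*Step 5: the chains $H^\omega$.* Replacing $\alpha(j+\omega)$ by $\min(\alpha(j+\omega),N)$ gives periodic chains with spectrum $\sigma_N$. They converge to $H^\omega$ in the strong resolvent sense. Hence the spectrum of $H^\omega$ in $(E_1,E_2)$ lies in $\Sigma$.

Each diagonal Green function of a periodic chain has argument $\pi/2$ inside the bands [7]. These arguments are bounded harmonic functions which converge pointwise, so their boundary values converge weakly. Each diagonal Green function of $H^\omega$ is therefore purely imaginary, and nonzero, a.e. on $\Sigma\cap(E_1,E_2)$.

We now use a theorem of Poltoratski and Remling [10]. If a Herglotz function is purely imaginary a.e. on a Borel set $X$, then the singular part of its measure is carried by the points $E$ at which $|X\cap(E-\delta,E+\delta)|/\delta\to0$. By Eq. (17), $H^\omega$ has no singular spectrum in $(E_1,E_2)$. As $E_1$ and $E_2$ are arbitrary, symmetry leaves only a possible eigenvalue at $E=0$.

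At $E=0$, $|\phi_j|$ is constant on the even sites and on the odd sites. Each class contains infinitely many sites with $\alpha\le1$, so no nonzero $\psi$ is square summable. Finally, the spectral density of $H^\omega$ is positive a.e. on $\Sigma$, so its spectrum is all of $\Sigma$. ∎

Every finite stretch of $H^\omega$ also occurs in $H$. The bounds on the solutions in Theorem 1 therefore hold for $H^\omega$ as well.

We turn to transport. Bruneau *et al.* [11] related absolutely continuous spectrum to a nonvanishing energy-averaged conductance, for samples with fixed contacts. Here the end bonds of the equivalent chain grow as $m^{N/2}$, and a separate calculation is needed.

**Theorem 3.** *For $v=1$, every $E_f$ and every $T>0$,*

$$\lim_{N\to\infty}m^Ng_N=\frac{e^2}h\,\Gamma(E_f,T),\qquad\Gamma=\int_{\Sigma\cap[-2,2]}\frac{\sqrt{4-E^2}}{\zeta(E)}\left(-\frac{\partial f}{\partial E}\right)dE,\tag{20}$$

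*and $0<\Gamma<\infty$. For the matched contacts $v=m^{N/2}$ one has instead $\liminf_Ng_N>0$.*

*Proof.* For $v=1$ we have $u=i\eta$ with $\eta=m^{-N}s$, and $|a_\pm|\le1$. We first bound the interference term in Eq. (13). The real part of $(A_N^++i\eta)(A_N^--i\eta)$ is $\eta^2-F_N=-W_N/E$. Hence $|a_+a_-|\le2m^{-2N}/|W_N|$ on $[-2,2]$. Apply Eq. (3) to $-1/W_N$, noting that $W_N(i)\to W(i)\ne0$. This gives

$$\int_{-2}^2|a_+a_-|\,dE\le\int_{-2}^2|a_+a_-|^{3/4}\,dE=O(m^{-3N/2}).\tag{21}$$

The other two terms are

$$m^N|a_\pm|^2=s\;\mathrm{Im}\,\frac{-1}{A_N^\pm+im^{-N}s}.$$

The function $is$ is the boundary value on $(-2,2)$ of the Herglotz branch of $(E^2/4-1)^{1/2}$. So the fraction is a Herglotz function, analytic across $(-2,2)$. In the upper half plane it tends to $-1/G$, so its measure tends to $\nu$. For any continuous $w$, the function $ws$ vanishes at $\pm2$ and extends by zero to an admissible test function. Together with Eq. (21) this gives

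$$m^N\int_{-2}^2w\,\tau_N\,dE\;\longrightarrow\;2\pi\int_{-2}^2w\,s\,d\nu.\tag{22}$$

Equation (15) turns this into Eq. (20).

To see that $\Gamma>0$, we examine the band center. By Eq. (10),

$$-G(ir)^2=\int\frac{t^2\,d\kappa(t)}{t^2+r^2}\;\longrightarrow\;1-\kappa(\{0\})\equiv\zeta_*^2\qquad(r\to0).$$

For odd $n$, $H_k$ has even dimension and no zero eigenvalue, so $\zeta_*=1$. For even $n$, the zero mode of $H_k$ has amplitudes $\pm1$ on the $n^k/2$ odd sites and vanishes elsewhere. Then $\mu_k(\{0\})=2n^{-k}$, and

$$\zeta_*^2=\frac{mn-2m+1}{mn-1}>0.$$

In both cases $\mathrm{Im}[-1/G(ir)]\to1/\zeta_*$. Loomis's converse of Fatou's theorem [12] states that if the imaginary part of a Herglotz function has a finite limit along the normal at a point, then the symmetric derivative of its measure there equals that limit divided by $\pi$. Thus

$$\frac{\nu((-r,r))}{2r}\longrightarrow\frac1{\pi\zeta_*}.\tag{23}$$

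In particular $\nu((-2,2))>0$, and so $\Gamma>0$.

For $v=m^{N/2}$ we have $\eta=s$, and $u$ is bounded. By Eqs. (12) and (14), $M_N$ is bounded in $N$ for a.e. $E\in\Sigma$. Equation (13) then gives $\liminf_N\tau_N>0$ a.e. on $\Sigma\cap(-2,2)$. This set has positive Lebesgue measure because $\nu$ charges it. Fatou's lemma gives $\liminf_Ng_N>0$. ∎

Theorems 1 and 2 now control the temperature dependence at every Fermi level in the band of the leads.

**Theorem 4.** *Let $|E_f|<2$ and $T\to0$.*

*(a) If $E_f\notin\Sigma$, then $k_BT\ln\Gamma\to-\Delta$, where $\Delta>0$ is the distance from $E_f$ to $\Sigma\cap(-2,2)$.*

*(b) If $E_f\in\Sigma$, then $cT^{1/2}\le\Gamma\le CT^{-1/2}$, with constants that may depend on $E_f$. For a.e. such $E_f$, $\Gamma\to(4-E_f^2)^{1/2}/\zeta(E_f)$.*

*(c) The lower bound in (b) is sharp: $\Gamma\le CT^{1/2}$ if $E_f$ is a nonzero eigenvalue of some $H_k$. These eigenvalues form a dense subset of $\Sigma$.*

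*(d) At the band center,*

$$\Gamma(0,T)\longrightarrow\begin{cases}2,&n\text{ odd},\\[4pt]2\sqrt{\dfrac{mn-1}{mn-2m+1}},&n\text{ even}.\end{cases}\tag{24}$$

*Proof.* Put $\delta=k_BT$. We have $\Gamma=2\pi\int_{-2}^2s\,(-\partial f/\partial E)\,d\nu$, and

$$\frac{e^{-|E-E_f|/\delta}}{4\delta}\le-\frac{\partial f}{\partial E}\le\frac{e^{-|E-E_f|/\delta}}{\delta}.\tag{25}$$

Part (a) follows because $\nu$ has support $\Sigma$. Part (d) follows from Eq. (23), since $-\partial f/\partial E$ is a symmetric decreasing kernel of integral one. It covers (b) at $E_f=0$.

Let $E_f\ne0$ lie in $\Sigma$, and put $X_r=(E_f-r,E_f+r)$ for $0<r\le4$. At $E_f+ir$ both $|W|$ and $|1/W|$ are at most $C/r$. By Eq. (10), both $|G|$ and $|1/G|$ are at most $Cr^{-1/2}$ there. Hence $\mu(X_r)$ and $\nu(X_r)$ are at most $Cr^{1/2}$. With Eq. (25) this gives the upper bound in (b).

For the lower bound, Eqs. (17) and (15) and the Cauchy–Schwarz inequality give

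$$c^2\delta^2\le|\Sigma\cap X_\delta|^2\le\pi^2\mu(X_\delta)\,\nu(X_\delta).$$

So $\nu(X_\delta)\ge c\delta^{3/2}$, and $\Gamma\ge c\delta^{1/2}$. The limit stated in (b) holds at every Lebesgue point of the density of $\nu$.

In case (c), $\kappa$ has an atom at $E_f$, so $|W(E_f+ir)|\ge c/r$. Then $G$ is unbounded near $E_f$, which shows that $E_f\in\Sigma$. Also $\nu(X_r)\le Cr^{3/2}$, which gives $\Gamma\le C\delta^{1/2}$. These energies are dense in $\Sigma$ because $\mu_k\to\mu$ and $\mu$ has no atoms. ∎

The derivation of Eq. (8) did not use the special form of $q_k$. It therefore applies also to hierarchical potentials.

**Theorem 5.** *Let $U_0\le U_1\le\cdots$ have a finite limit $U_\infty$. On the whole line let*

$$(\mathcal H\phi)_j=\phi_{j+1}+\phi_{j-1}+U_{\alpha(j)}\phi_j,\qquad\alpha(0)=\infty.$$

*The spectrum of $\mathcal H$ is purely absolutely continuous, apart from at most one eigenvalue, which can lie only at the top $E^*$ of the spectrum.*

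This includes the model of Ref. [4] for $0<R<1$ and $\lambda>0$, with the limiting value of the potential at the origin. The substitution $\phi_j\to(-1)^j\phi_j$ covers $\lambda<0$, with the top replaced by the bottom.

*Proof.* Put $q_k=E-U_k$, and define $H_N$, $G_N$ and $G$ from the restriction of $\mathcal H$ to $j\ge1$. Now $A_N^\pm\to G+q_\infty/2$, and Eq. (8) gives

$$F\equiv-\left(G+\frac{q_\infty}2\right)^2=1-\frac{q_\infty^2}4+\sum_{k\ge1}(U_k-U_{k-1})\,G_k.$$

The sum is zero or a Herglotz function. As in Theorem 1, Eq. (3) shows that the measure of $G$ is absolutely continuous. This settles the states that are odd under $j\to-j$.

The even states have the cyclic vector $|0\rangle$, whose Green function is $G_{00}=-1/(2G+q_\infty)$. Thus $|G_{00}|^2=1/|4F|$. Let $E_N^*$ be the top of $\sigma_N$. By the Perron–Frobenius theorem it lies strictly above the spectra of $H_1,\dots,H_N$, so $F_N(E_N^*)=0$. Subtracting this value in Eq. (8), we obtain

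$$\frac{F_N(E)}{E_N^*-E}=\frac{E+E_N^*-2U_N}4+\sum_{k=1}^N(U_k-U_{k-1})\int\frac{d\mu_k(t)}{(E_N^*-t)(t-E)}.$$

The imaginary part of the right side is at least $\mathrm{Im}\,E/4$ in the upper half plane. The periodic potentials converge uniformly, so $E_N^*\to E^*$, and $F/(E^*-E)$ is Herglotz. Apply Eq. (3) to its negative reciprocal. This bounds $G_{00}(E+ir)$ in $L^{3/2}$ on every compact interval that avoids $E^*$. So the singular part of the measure of $G_{00}$ is confined to $E^*$. ∎

## IV. CONCLUSIONS AND DISCUSSION

The conducting sector of the hierarchical polymer has dense gaps, yet it has neither localized states nor singular continuous spectrum. The reason is Eq. (9): the Green function is the square root of a sum over discrete levels, and a square root cannot be singular enough to produce either.

With the leads of Ref. [2], the conductance at any $T>0$ falls exactly as $m^{-N}=L^{-(D-1)}$, where $D=1+\ln m/\ln n$ is the dimension of the network. This agrees with the decrease seen numerically there, but changes its interpretation. The decrease comes from attaching a single channel to $m^N$ threads, and it disappears when the contacts are matched. The exponent does not depend on $E_f$, so the size dependence at fixed $T>0$ shows no metal-insulator transition.

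The Fermi level enters through the prefactor $\Gamma$. For the two structures computed in Ref. [2], $(m,n)=(2,5)$ and $(2,6)$, its low-temperature values at the band center are $2$ and $2\sqrt{11}/3$. For every $|E_f|<2$, $\ln\Gamma$ is either asymptotic to $-\Delta/k_BT$ or is $O(|\ln T|)$. The law $\exp[-(T_0/T)^{1/2}]$ is therefore never the low-temperature asymptote of $\Gamma$, although it may fit a limited range of temperatures.

These statements take $N\to\infty$ before $T\to0$, and they concern coherent transport without disorder. The states orthogonal to the column-constant ones do not couple to one-channel leads and have not been considered. They would have to be included for multichannel contacts or disordered networks.
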